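\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[A duality in $(S_2)$ rings and pseudomanifolds]{A duality in $(S_2)$ rings and\\ triangulated pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Buchsbaum graded algebra of depth at least two. Murai, Novik, and Yoshida showed that the quotients of $R$ and of its canonical module by Goto's submodules are Matlis dual. We remove the Buchsbaum hypothesis. Goto's submodule is the term $\Sigma_1$ of a natural chain $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$. We prove that a graded module satisfies the duality for all systems of parameters, with one fixed $\Sigma_t$, $t\ge1$, exactly when its unmixed part satisfies Serre's condition $(S_2)$. In that case Goto's submodule itself works for every almost p-standard system of parameters. For $(S_2)$ Stanley--Reisner rings and $F$-pure rings with an $r$-dimensional non-Cohen--Macaulay locus, one can take $t=r+1$. This gives a duality for all orientable normal pseudomanifolds, and we show that the bound $r+1$ is optimal.
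\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Matlis duality between Artinian quotients of a graded ring and of its canonical module. Let $S=\FF[x_1,\dots,x_n]$ be a standard graded polynomial ring over an infinite field, with graded maximal ideal $\mm$. Throughout, $M$ is a finitely generated graded $S$-module of Krull dimension $d\geq1$, and $\omega_M=H^d_\mm(M)^\vee$ is its canonical module, where $(-)^\vee$ is the graded Matlis dual. For a homogeneous system of parameters (h.s.o.p.) $\Theta=\theta_1,\dots,\theta_d$ of $M$, put $\delta=\sum_i\deg\theta_i$. Goto \cite{Go} introduced the submodule
\[
\Sigma(\Theta;M)=\Theta M+\sum_{i=1}^d\big((\theta_1,\dots,\hat\theta_i,\dots,\theta_d)M:_M\theta_i\big).
\]
The result that we extend is \cite[Theorem 1.3]{MNY}.

\begin{theorem}[Murai--Novik--Yoshida]\label{MNY}
If $R=S/I$ is a Buchsbaum graded algebra with $\depth R\geq2$, then every h.s.o.p.\ $\Theta$ of $R$ satisfies
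\[
\omega_R/\Sigma(\Theta;\omega_R)\cong\big(R/\Sigma(\Theta;R)\big)^\vee(-\delta).
\]
\end{theorem}

For Stanley--Reisner rings, this explains the symmetry of the $h''$-numbers of manifolds with boundary. However, a Buchsbaum ring is Cohen--Macaulay away from $\mm$, so the theorem does not apply to a complex with even one non-Cohen--Macaulay vertex link. The hypothesis cannot simply be deleted. We will exhibit an orientable normal $3$-pseudomanifold on eight vertices for which the conclusion fails for every linear system of parameters (l.s.o.p.).

The reason is that Goto's submodule is a first-order object. Let $A=\FF[\theta_1,\dots,\theta_d]$, let $\nn=\Theta A$, and set $\nn^\infty=0$. For $t\in\{0,1,\dots,\infty\}$ define
\[
\Sigma_t(\Theta;M)=\big\{u\in M:\ \varphi(u)\in\nn/\nn^{t+1}\text{ for all }\varphi\in\Hom_A(M,A/\nn^{t+1})\big\}.
\]
Lemma \ref{basic} shows that $\Sigma_0(\Theta;M)=\Theta M$, that $\Sigma_1=\Sigma$, and that $\Sigma_\infty$ is the usual limit closure of $\Theta$. We consider the statement
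\begin{equation}\tag{$\mathrm D_t$}
\omega_M/\Sigma_t(\Theta;\omega_M)\cong\big(M/\Sigma_t(\Theta;M)\big)^\vee(-\delta).
\end{equation}
Thus $(\mathrm D_0)$ is the classical duality for Cohen--Macaulay modules, and $(\mathrm D_1)$ is the conclusion of Theorem \ref{MNY}.

Write $\Theta^{[\kk]}=\theta_1^{k_1},\dots,\theta_d^{k_d}$ for $\kk\in\mathbb Z_{>0}^d$, and write $\Theta^{[q]}$ when all $k_i$ equal $q$. One calls $\Theta$ \textit{almost p-standard} \cite{CC,CN} if there are integers $\lambda_i$ with
\begin{equation}\label{poly}
\dim_\FF M/\Theta^{[\kk]}M=\lambda_0+\lambda_1k_1+\lambda_2k_1k_2+\dots+\lambda_dk_1\cdots k_d\quad\text{for all }\kk.
\end{equation}
Every module has such an h.s.o.p., and on a Buchsbaum module every h.s.o.p.\ is of this kind. Our main result determines the exact range of the duality.

\begin{theorem}\label{main}
Let $U$ be the largest submodule of $M$ of dimension less than $d$. The following are equivalent.
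\begin{itemize}
\item[(a)] $M/U$ satisfies Serre's condition $(S_2)$.
\item[(b)] There is an integer $t\geq1$ such that $(\mathrm D_t)$ holds for every h.s.o.p.\ of $M$.
\item[(c)] $(\mathrm D_1)$ holds for every almost p-standard h.s.o.p.\ of $M$.
\end{itemize}
Moreover, $t$ in {\rm(b)} can be chosen so that, for $N\in\{M,\omega_M\}$ and every $\Theta$,
\begin{equation}\label{stable}
\Sigma_t(\Theta;N)=\Theta^{[t+1]}N:_N(\theta_1\cdots\theta_d)^t=\Sigma_\infty(\Theta;N).
\end{equation}
\end{theorem}

Theorem \ref{MNY} is a special case of (a)$\Rightarrow$(c). Condition (a) holds, for example, for every normal graded domain.

The next question is how large $t$ must be. Put
\[
r(M)=\max\{\dim H^i_\mm(M)^\vee:\ i<d\},
\]
where the zero module has dimension $-1$. For unmixed $M$ this is the dimension of the non-Cohen--Macaulay locus. Buchsbaum modules have $r(M)\leq0$.

\begin{theorem}\label{effective}
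Let $t\geq r(M)+1$ be an integer. Then \eqref{stable} holds for $N\in\{M,\omega_M\}$ in each of the following cases.
\begin{itemize}
\item[(i)] $M$ is arbitrary, and $\Theta=\Xi^{[q]}$ for any fixed h.s.o.p.\ $\Xi$ and $q\gg0$.
\item[(ii)] $\FF$ is perfect of positive characteristic, $M=S/I$ is an $F$-pure ring, and $\Theta$ is any h.s.o.p.
\item[(iii)] $M$ is a Stanley--Reisner ring in any characteristic, and $\Theta$ is any h.s.o.p.
\end{itemize}
If, in addition, $M/U$ satisfies $(S_2)$, then $(\mathrm D_t)$ holds.
\end{theorem}

For a pure simplicial complex $\Delta$, let $r(\Delta)$ be the largest cardinality of a face whose link has nonzero reduced $\FF$-homology below its top dimension, or $-1$ if there is no such face. The following theorem extends \cite[Corollary 1.4]{MNY} from homology manifolds to normal pseudomanifolds (defined in Section 4). It also shows that the bound in Theorem \ref{effective} is sharp.

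\begin{theorem}\label{pseudo}
Let $\Delta$ be an orientable normal $(d-1)$-pseudomanifold, with or without boundary, where $d\geq2$.
\begin{itemize}
\item[(i)] For every h.s.o.p.\ $\Theta$ and every $t\geq r(\Delta)+1$, in particular for $t=d-2$,
\begin{equation}\label{pm}
\FF[\Delta,\partial\Delta]/\Sigma_t(\Theta;\FF[\Delta,\partial\Delta])\cong\big(\FF[\Delta]/\Sigma_t(\Theta;\FF[\Delta])\big)^\vee(-\delta).
\end{equation}
\item[(ii)] For all $0\leq r\leq d-3$ there is such a complex with $r(\Delta)=r$ for which \eqref{pm} fails for every l.s.o.p.\ and every $t\leq r$.
\item[(iii)] Suppose that $\Delta$ is the barycentric subdivision of a simplicial complex, and that $\theta_i$ is the sum of the variables indexed by the faces of cardinality $i$. Then \eqref{pm} holds with $t=1$.
\end{itemize}
\end{theorem}

Several earlier results are close to these. The equality $\Sigma=\Sigma_\infty$ for Buchsbaum rings goes back to Goto \cite{Go}, and his length formula was extended to standard parameters of generalized Cohen--Macaulay modules in \cite{CHL}. Tavanfar and Tousi \cite{TT} characterized quasi-Gorenstein rings by the irreducibility of limit closures, which is the self-dual case of $(\mathrm D_\infty)$. For closed pseudomanifolds the corresponding Gorenstein quotient is studied in \cite{APP,LNS}. Cuong and Quy \cite{CQ} related limit closures to unmixed parts and $S_2$-ifications. In view of these works, $(\mathrm D_\infty)$ is the formal part of our argument. The main work is to show that the chain $\Sigma_t$ stops at a step independent of $\Theta$, and to locate that step.

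Section 2 treats $(\mathrm D_\infty)$ and uniform stabilization. Section 3 deals with almost p-standard parameters and completes the proof of Theorem \ref{main}. Theorems \ref{effective} and \ref{pseudo} are proved in Section 4, using a result on high powers of parameters whose proof is given in the Appendix.

\section{Duality in $(S_2)$ modules}

We begin with the elementary properties of $\Sigma_t$. Its definition makes sense for any $A$-module $N$, and every $A$-linear map $N\to N'$ sends $\Sigma_t(\Theta;N)$ into $\Sigma_t(\Theta;N')$. Hence $\Sigma_t$ commutes with finite direct sums, and $\Sigma_t(\Theta;M)$ is an $S$-submodule of $M$. It is graded, because it suffices to test homogeneous $\varphi$. We write $\varepsilon$ for reduction modulo $\nn$, and we put
\[
N^*=\Hom_A(N,A),\qquad Q_t(\Theta;N)=\Theta^{[t+1]}N:_N(\theta_1\cdots\theta_d)^t .
\]
Local duality over $A$ gives isomorphisms of graded $S$-modules
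\begin{equation}\label{local}
\omega_M\cong M^*(-\delta),\qquad H^i_\mm(M)^\vee\cong\Ext_A^{d-i}(M,A)(-\delta).
\end{equation}

\begin{lemma}\label{AR}
Let $(G,\partial)$ be a cochain complex of modules and $I$ an ideal such that $\partial G^c\cap I^{t+1}G^{c+1}\subseteq I\,\partial G^c$. Then $H^c(G/I^{t+1}G)$ and $H^c(G)$ have the same image in $H^c(G/IG)$.
\end{lemma}

\begin{proof}
If $x\in G^c$ and $\partial x\in I^{t+1}G^{c+1}$, then $\partial x=\partial x'$ for some $x'\in IG^c$. So $x-x'$ is a cocycle congruent to $x$ modulo $I$.
\end{proof}

\begin{lemma}\label{basic}
Let $N$ be a finitely generated graded $A$-module.
\begin{itemize}
\item[(i)] $\Theta N=\Sigma_0(\Theta;N)\subseteq\Sigma_1(\Theta;N)\subseteq\cdots\subseteq\Sigma_\infty(\Theta;N)$.
\item[(ii)] $\Sigma_1(\Theta;N)=\Sigma(\Theta;N)$.
\item[(iii)] $\Sigma_t(\Theta;N)\subseteq Q_t(\Theta;N)\subseteq\Sigma_\infty(\Theta;N)$, with equalities for $t\gg0$.
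\end{itemize}
\end{lemma}

\begin{proof}
For an ideal $J\subseteq\nn$, let $\mathcal L(J)$ be the image of $\Hom_A(N,A/J)$ in the finite-dimensional space $\Hom_A(N,\FF)$. Let $\mathcal L(J)^\perp\subseteq N$ be the common kernel of its elements. Then $\Sigma_t(\Theta;N)=\mathcal L(\nn^{t+1})^\perp$, and $J'\subseteq J$ implies $\mathcal L(J')\subseteq\mathcal L(J)$. This gives (i).

(ii) An $\FF$-linear map $\lambda+\sum_i\lambda_i\theta_i:N\to A/\nn^2$, with $\lambda,\lambda_i:N\to\FF$, is $A$-linear exactly when $\lambda(\Theta N)=0$ and
\[
\lambda_i(\theta_1u_1+\dots+\theta_du_d)=\lambda(u_i)\quad\text{for all $i$ and all }u_1,\dots,u_d\in N.
\]
For a given $\lambda$, such a $\lambda_i$ exists if and only if $\sum_j\theta_ju_j=0$ implies $\lambda(u_i)=0$. Thus $\mathcal L(\nn^2)$ consists of the functionals that vanish on $\Sigma(\Theta;N)$.

(iii) Let $J=\Theta^{[t+1]}A\subseteq\nn^{t+1}$ and $\pi=\theta_1\cdots\theta_d$. The Artinian ring $A/J$ is self-injective, with socle spanned by $\pi^t$. Hence $u\in\mathcal L(J)^\perp$ if and only if every map $N\to A/J$ kills $\pi^tu$, that is, if and only if $\pi^tu\in JN$. So $Q_t(\Theta;N)=\mathcal L(J)^\perp$, and the inclusions follow. Finally, apply the Artin--Rees lemma and Lemma \ref{AR}, with $c=0$, to the dual of a free resolution of $N$. This gives $\mathcal L(\nn^{t+1})=\mathcal L(0)$ for $t\gg0$.
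\end{proof}

The ring $A$ changes with $\Theta$. The next lemma moves the question to a fixed ring.

\begin{lemma}\label{change}
Let $P$ be a positively graded polynomial ring over $\FF$ in $d+c$ variables. Let $N$ be a finitely generated graded $P$-module of dimension $d$, let $\Xi$ be an h.s.o.p.\ of $N$, and put $I=\Xi P$. Then $\Sigma_t(\Xi;N)=\Sigma_\infty(\Xi;N)$ if and only if $\Ext_P^c(N,P/I^{t+1})$ and $\Ext^c_P(N,P)$ have the same image in $\Ext^c_P(N,P/I)$.
\end{lemma}

\begin{proof}
The ideal $I+\Ann N$ has finite colength, so the affine dimension theorem gives $\dim P/I=c$. By prime avoidance there are homogeneous $y=y_1,\dots,y_c\in\Ann N$ such that $\Xi,y$ is an h.s.o.p.\ of $P$. Put $B=\FF[\Xi]$, and let $L$ be a $B$-module.

Since $P$ is free over $B[y]$, the sequence $y$ is weakly regular on $P\otimes_BL$. The graded Gorenstein ring $C=P/(y)$ is finite and free over $B$. So $C\cong\Hom_B(C,B)$ up to a shift, and $C\otimes_BL\cong\Hom_B(C,L)$. By \cite[Lemma 1.2.4]{BH} and adjunction,
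\[
\Ext^c_P(N,P\otimes_BL)\cong\Hom_C(N,C\otimes_BL)\cong\Hom_B(N,L),
\]
naturally in $L$. Apply this to $B\to B/(\Xi)^{t+1}\to\FF$.
\end{proof}

We use Huneke's uniform Artin--Rees theorem \cite[Theorem 4.12]{Hu} in the following form. For finitely generated $S$-modules $L'\subseteq L$, there is an integer $k$ such that $L'\cap I^jL\subseteq I^{j-k}L'$ for \emph{all} ideals $I\subseteq S$ and all $j\geq k$.

\begin{theorem}\label{uniform}
There is an integer $k$, depending only on $M$, such that $\Sigma_k(\Theta;M)=\Sigma_\infty(\Theta;M)$ for every h.s.o.p.\ $\Theta$ of $M$.
\end{theorem}

\begin{proof}
Let $G$ be the $S$-dual of the minimal free resolution of $M$ over $S$, and let $c=n-d$. Let $k$ be Huneke's constant for $\partial G^c\subseteq G^{c+1}$. We have $H^c(G/JG)=\Ext^c_S(M,S/J)$ for every ideal $J$. The claim now follows from Lemmas \ref{AR} and \ref{change} with $P=S$ and $I=\Theta S$.
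\end{proof}

We turn to the duality at $t=\infty$. Put $A_q=\FF[\Theta^{[q]}]$. The ring $A$ is free over $A_q$, and $\Hom_{A_q}(A,A_q)$ is a free $A$-module of rank one. Composition with a generator gives, up to a shift, a natural isomorphism
\begin{equation}\label{trace}
N^*\cong\Hom_{A_q}(N,A_q)\quad\text{for all $A$-modules }N.
\end{equation}

\begin{proposition}\label{infinity}
For every $M$ and every h.s.o.p.\ $\Theta$,
\begin{equation}\label{general}
\omega_M/\Sigma_\infty(\Theta;\omega_M)\cong\big(M^{**}/\Sigma_\infty(\Theta;M^{**})\big)^\vee(-\delta).
\end{equation}
If $M/U$ satisfies $(S_2)$, then $(\mathrm D_\infty)$ holds for $\Theta$. Otherwise $(\mathrm D_\infty)$ fails for $\Theta^{[q]}$ for all $q\gg0$.
\end{proposition}

\begin{proof}
Consider the pairing $M^*\times M^{**}\to\FF$, $(\varphi,\psi)\mapsto\varepsilon(\psi(\varphi))$. It is graded and compatible with the action of $S$. Its left kernel is $\Sigma_\infty(\Theta;M^*)$ by definition. Its right kernel is $\Sigma_\infty(\Theta;M^{**})$, because $M^*$ is reflexive. Together with \eqref{local}, this proves \eqref{general}.

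Let $\iota:M\to M^{**}$ be the natural map. The preimage under $\iota$ of the right kernel is $\Sigma_\infty(\Theta;M)$. So $\iota$ embeds $M/\Sigma_\infty(\Theta;M)$ in $M^{**}/\Sigma_\infty(\Theta;M^{**})$. Comparing dimensions, we find that
\begin{equation}\label{criterion}
(\mathrm D_\infty)\text{ holds}\iff M^{**}=\iota(M)+\Sigma_\infty(\Theta;M^{**}).
\end{equation}

The kernel of $\iota$ is the $A$-torsion of $M$, which is $U$. Hence $\iota$ is onto if and only if $M/U$ is reflexive over $A$. By \cite[Proposition 1.4.1]{BH}, this means that $\depth(M/U)_\pp\geq\min\{2,\height\pp\}$ for all primes $\pp$ of $A$. All associated primes of $M/U$ have dimension $d$, so $\dim(M/U)_{\mathfrak P}=\height(\mathfrak P\cap A)$ for each prime $\mathfrak P$ of $S$ in its support. Also, the depth at $\pp$ is the minimum of the depths at the primes over $\pp$. Thus $\iota$ is onto exactly when $M/U$ satisfies $(S_2)$, and then \eqref{criterion} gives $(\mathrm D_\infty)$.

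Suppose that $\iota$ is not onto. By \eqref{trace}, $\iota$ is also the biduality map over $A_q$. Embed $M^{**}$ in a finitely generated free $A$-module $G$. Since $G$ is free over $A_q$, the Artin--Rees lemma gives
\[
\Sigma_\infty(\Theta^{[q]};M^{**})\subseteq M^{**}\cap\Theta^{[q]}G\subseteq\nn M^{**}\quad\text{for }q\gg0 .
\]
By Nakayama's lemma, the equality in \eqref{criterion} fails for $\Theta^{[q]}$.
\end{proof}

For rings, the duality cannot hold before the chain has stabilized.

\begin{proposition}\label{necessary}
Let $M=R=S/I$, and assume that $R/U$ satisfies $(S_2)$. Then $(\mathrm D_t)$ holds for $\Theta$ if and only if $\Sigma_t(\Theta;N)=\Sigma_\infty(\Theta;N)$ for $N\in\{R,\omega_R\}$.
\end{proposition}

\begin{proof}
Sufficiency follows from Proposition \ref{infinity}. Assume $(\mathrm D_t)$. Hochster's monomial theorem \cite{Ho} says that $1\notin Q_s(\Theta;R)$ for all $s$, so $R/\Sigma_\infty(\Theta;R)\neq0$. By $(\mathrm D_t)$ and $(\mathrm D_\infty)$, both modules in the surjection
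\[
\omega_R/\Sigma_t(\Theta;\omega_R)\longrightarrow\omega_R/\Sigma_\infty(\Theta;\omega_R)
\]
have a one-dimensional socle, equal to their component of degree $\delta$. The surjection is therefore injective on the socle, and hence bijective. The two dualities then show that $R/\Sigma_t(\Theta;R)$ and $R/\Sigma_\infty(\Theta;R)$ have the same dimension over $\FF$.
\end{proof}

\section{Duality for almost p-standard parameters}

Here we show that Goto's submodule suffices when $\Theta$ is almost p-standard. Let $\mathcal P$ be the additive group of functions of $\kk$ of the form on the right of \eqref{poly}. Call a finitely generated graded $A$-module $N$, of any dimension, \textit{adapted} to $\Theta$ if $\dim_\FF N/\Theta^{[\kk]}N$ lies in $\mathcal P$. We need two known facts.

\begin{lemma}\label{known}
{\rm(i)} Every $M$ has an almost p-standard h.s.o.p.

{\rm(ii)} If $N$ is adapted to $\Theta$, then the dimension of the Koszul homology $H_1(\Theta^{[\kk]};N)$ lies in $\mathcal P$.
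\end{lemma}

\noindent For (i), the ideal $\fa(L)=\prod_{j<\dim L}\Ann H^j_\mm(L)$ is homogeneous, and $\dim S/\fa(L)<\dim L$. So one can choose homogeneous parameters $\theta_d,\dots,\theta_1$ in turn with $\theta_i\in\fa(M/(\theta_{i+1},\dots,\theta_d)M)$. Such a system satisfies \eqref{poly} by a theorem of Cuong \cite{Cu}; see also \cite[\S1]{CC}. For (ii), apply \cite[Corollary 3.6 and Theorem 1.3]{CC} to $(N\oplus A)_\nn$. These results say that \eqref{poly} forces each partial Euler characteristic
\[
\chi_j=\sum_{i\geq j}(-1)^{i-j}\dim_\FF H_i(\Theta^{[\kk]};N),\qquad j\geq1,
\]
to lie in $\mathcal P$. The dimension of $H_1$ is $\chi_1+\chi_2$.

\begin{theorem}\label{adapted}
If $N$ is adapted to $\Theta$, then
\begin{itemize}
\item[(i)] $N^*$ is adapted to $\Theta$, and
\item[(ii)] $\Sigma(\Theta;N)=\Sigma_\infty(\Theta;N)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use the transpose of Auslander and Bridger \cite{AB}. Dualizing a graded free presentation $\Phi:G_1\to G_0$ of $N$ gives an exact sequence
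\begin{equation}\label{transpose}
0\to N^*\to G_0^*\to G_1^*\to N'\to0.
\end{equation}
The ring $B=A/\Theta^{[\kk]}A$ is self-injective, so $N'\otimes B$ is the $B$-dual of $\ker(\Phi\otimes B)$. Therefore
\[
\dim_\FF N'\otimes B=\dim_\FF N\otimes B+(\rank G_1-\rank G_0)\,k_1\cdots k_d,
\]
and $N'$ is adapted. Next, if $0\to L'\to G\to L\to0$ is exact and $G$ is free, then
\[
\dim_\FF L'\otimes B=\dim_\FF H_1(\Theta^{[\kk]};L)+(\rank G)\,k_1\cdots k_d-\dim_\FF L\otimes B.
\]
By Lemma \ref{known}(ii), a syzygy of an adapted module is adapted. Applying this twice to \eqref{transpose} proves (i).

(ii) By Lemma \ref{basic}, it suffices to show that $Q_t(\Theta;N)\subseteq\Sigma(\Theta;N)$ for all $t\geq1$. We induct on $d$. For $d=0$ both sides are zero. Let $d\geq1$, and put
\[
\Theta'=\theta_1,\dots,\theta_{d-1},\quad\theta=\theta_d,\quad X=N/\Theta'N,\quad T=\Theta'N:_N\theta .
\]
Let $\lambda_d$ be the coefficient of $k_1\cdots k_d$ in $\dim_\FF N/\Theta^{[\kk]}N$. By Lech's limit formula, $\lambda_d=\rank_AN$.

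The number $\dim_\FF X/\theta^kX-\lambda_dk$ is the same for all $k\geq1$. So the graded $\FF[\theta]$-module $X$ has rank $\lambda_d$, and its torsion is killed by $\theta$. Hence $T$ is the preimage of this torsion, and
\begin{equation}\label{T1}
\Theta'N:_N\theta^k=T\quad\text{for all }k\geq1.
\end{equation}
Let $\pp=\Theta'A$. The module $N_\pp$ has rank $\lambda_d$ and is generated by $\lambda_d$ elements, so it is free. Every relation on $\Theta'$ in $N_\pp$ therefore has coefficients in $\Theta'N_\pp$. Consequently, for $z_i\in N$,
\begin{equation}\label{T2}
\textstyle\sum_{i<d}\theta_iz_i=0\quad\Longrightarrow\quad z_i\in T\text{ for all }i<d.
\end{equation}

Now let $u\in Q_t(\Theta;N)$. The $\FF[\Theta']$-module $\overline N=N/\theta^{t+1}N$ is adapted to $\Theta'$, and the image of $\theta^tu$ lies in $Q_t(\Theta';\overline N)$. By induction it lies in $\Sigma(\Theta';\overline N)$. Thus, modulo $\Theta'N+\theta^{t+1}N$, the element $\theta^tu$ is a sum of elements $v_i$ that occur in relations
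\[
\textstyle\sum_{i<d}\theta_iv_i+\theta^{t+1}v=0 .
\]
In such a relation $v\in T$ by \eqref{T1}. So $\sum_{i<d}\theta_iw_i+\theta v=0$ for some $w_i$, and each $w_i$ lies in $\Sigma(\Theta;N)$ by definition. Then $\sum_{i<d}\theta_i(v_i-\theta^tw_i)=0$, and \eqref{T2} gives $v_i\in T+\theta^t\Sigma(\Theta;N)$.

It follows that $\theta^t(u-w)\in T$ for some $w\in\Sigma(\Theta;N)$. By \eqref{T1}, $u-w\in T\subseteq\Sigma(\Theta;N)$, and so $u\in\Sigma(\Theta;N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{local}, every h.s.o.p.\ of $M$ is an h.s.o.p.\ of $\omega_M$. Theorem \ref{uniform} and Lemma \ref{basic} thus provide one integer $t\geq1$ for which \eqref{stable} holds for both modules and all $\Theta$. So (a) implies (b) by Proposition \ref{infinity}.

If $\Theta$ is almost p-standard, Theorem \ref{adapted} shows that $\Sigma_1=\Sigma_\infty$ on $M$ and on $\omega_M$. For such $\Theta$, all the statements $(\mathrm D_t)$ with $1\leq t\leq\infty$ coincide. Hence (b) implies (c).

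Finally, assume (c) and choose an almost p-standard $\Theta$. Every $\Theta^{[q]}$ is again almost p-standard, and so satisfies $(\mathrm D_\infty)$. Proposition \ref{infinity} gives (a).
\end{proof}

\begin{remark}
If $M$ is Buchsbaum and $d\geq2$, then $U=H^0_\mm(M)$, and (a) says that $H^1_\mm(M)=0$. This is therefore the exact condition that should replace the depth hypothesis in Theorem \ref{MNY}.
\end{remark}

\begin{remark}
In general, the integer in (b) cannot be bounded in terms of $d$ and $r(M)$. Let $n=3$, $\Theta=x_1,x_2,x_3$, and $M=S^3/S(x_1^a,x_2^a,x_3^a)$ with $a\geq1$. This module is reflexive and has $r(M)=0$. For $t<a$, the quotient $M/\Sigma_t(\Theta;M)$ is $\FF^3$ in degree $0$, while $M^*$ is generated in degree $a$. So $(\mathrm D_t)$ fails.
\end{remark}

\section{Duality in Stanley--Reisner rings of pseudomanifolds}

The effective bound rests on the following result, proved in the Appendix.

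\begin{theorem}\label{powers}
Let $r=r(M)$ and let $\Theta$ be an h.s.o.p.\ of $M$. Then $\Sigma_{r+1}(\Theta^{[q]};M)=\Sigma_\infty(\Theta^{[q]};M)$ for all $q\gg0$.
\end{theorem}

We descend from $\Theta^{[q]}$ to $\Theta$ by a Frobenius splitting. The idea of using Frobenius powers to absorb a bounded error comes from Hochster and Huneke's proof of the Brian\c{c}on--Skoda theorem \cite{HH}.

For a simplicial complex $\Delta$, write $\FF[\Delta]=S/I_\Delta$ for its Stanley--Reisner ring. For a subcomplex $\Gamma$, write $\FF[\Delta,\Gamma]=I_\Gamma/I_\Delta$. Hochster's formula \cite[Theorem 5.3.8]{BH} says that $H^i_\mm(\FF[\Delta])^\vee$ has Hilbert series
\begin{equation}\label{hochster}
\sum_{\tau\in\Delta}\dim_\FF\widetilde H_{i-|\tau|-1}(\lk_\Delta\tau;\FF)\,\Big(\frac{z}{1-z}\Big)^{|\tau|}.
\end{equation}
In particular, $r(\FF[\Delta])=r(\Delta)$ when $\Delta$ is pure.

\begin{proof}[Proof of Theorem \ref{effective}]
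Let $r=r(M)$. By Lemma \ref{basic} and Proposition \ref{infinity}, it suffices to show that $\Sigma_{r+1}=\Sigma_\infty$ on $M$ and on $M^*$.

(i) By \eqref{local}, $r$ is the dimension of the locus where $M$ is not free over $A$. The dual of a free module is free, so $r(\omega_M)\leq r$. Apply Theorem \ref{powers} to $M$ and to $\omega_M$.

(ii) Let $q=p^e$, where $p$ is the characteristic. For an $A$-module $N$, let $F^e_*N$ denote $N$ with $a\in A$ acting as $a^q$. Since $\FF$ is perfect, $a\mapsto a^q$ is a ring isomorphism $A\to A_q$ that identifies the graded maximal ideals. Hence
\[
\Sigma_s(\Theta;F^e_*N)=\Sigma_s(\Theta^{[q]};N)\quad\text{for }0\leq s\leq\infty.
\]
By (i), $\Sigma_{r+1}$ and $\Sigma_\infty$ agree on $F^e_*M$ and on $F^e_*(M^*)$ for $e\gg0$. As $M$ is $F$-finite and $F$-pure, it is a direct summand of $F^e_*M$. Then $M^*$ is a direct summand of $(F^e_*M)^*$, which is isomorphic to $F^e_*(M^*)$ by \eqref{trace}. The equality $\Sigma_{r+1}=\Sigma_\infty$ passes to direct summands.

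(iii) Let $M=\FF[\Delta]$. The assertion is unaffected by field extension, and Stanley--Reisner rings of positive characteristic are $F$-pure \cite[Proposition 5.38]{HR}. So (ii) settles positive characteristic.

In characteristic zero, choose a finitely generated subring $\Lambda\subseteq\FF$ such that $\Theta$ is defined over $\Lambda$ and $\Lambda[\Delta]$ is finite over $A_\Lambda=\Lambda[\Theta]$. Let $N$ be $\Lambda[\Delta]$ or its $A_\Lambda$-dual. Consider the images of
\[
\Hom_{A_\Lambda}(N,A_\Lambda/(\Theta)^{r+2})\quad\text{and}\quad\Hom_{A_\Lambda}(N,A_\Lambda)
\]
in $\Hom_{A_\Lambda}(N,\Lambda)$, and let $E_N$ be the first image modulo the second. All these modules arise from finitely many maps of finitely generated $A_\Lambda$-modules by taking kernels, images, and cokernels. By generic freeness, after inverting one nonzero element of $\Lambda$, they are all free over $\Lambda$ and their formation commutes with every base change of $\Lambda$. We also invert the primes that occur as torsion in the integral homology of the links of $\Delta$.

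Let $\mathbb K$ be the algebraic closure of the residue field at a maximal ideal of $\Lambda$. It has positive characteristic, $\Theta$ is an h.s.o.p.\ of $\mathbb K[\Delta]$, and $r(\mathbb K[\Delta])=r$ by \eqref{hochster}. Hence $E_N\otimes_\Lambda\mathbb K=0$. Since $E_N$ is free, $E_N=0$, and base change to $\FF$ completes the proof.
\end{proof}

Let $d\geq2$. A pure $(d-1)$-dimensional complex $\Delta$ is a \textit{normal pseudomanifold} if every ridge (face of cardinality $d-1$) lies in at most two facets, and the link of every face of cardinality at most $d-2$, including $\emptyset$, is connected. Its boundary $\partial\Delta$ is generated by the ridges that lie in one facet. If there are none, we put $\FF[\Delta,\partial\Delta]=\FF[\Delta]$. We call $\Delta$ \textit{orientable} if $H_{d-1}(\Delta,\partial\Delta;\FF)\neq0$. The next lemma is known, and its last assertion goes back to Gr\"abe \cite{Gr}.

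\begin{lemma}\label{normal}
If $\Delta$ is a normal $(d-1)$-pseudomanifold, then $\FF[\Delta]$ is unmixed and satisfies $(S_2)$, and $r(\Delta)\leq d-3$. If $\Delta$ is orientable, then $\omega_{\FF[\Delta]}\cong\FF[\Delta,\partial\Delta]$.
\end{lemma}

\begin{proof}
Purity and the connectivity of links are the combinatorial form of $(S_2)$; see \cite{MT}. They also show that a link of dimension at most one has no reduced homology below its top dimension, so $r(\Delta)\leq d-3$.

By \cite[Theorem 5.7.3]{BH}, $\omega_{\FF[\Delta]}$ is the kernel of the signed restriction map from $\bigoplus_\sigma\FF[x_v:v\in\sigma]$ to $\bigoplus_\rho\FF[x_v:v\in\rho]$, where $\sigma$ runs over facets and $\rho$ over ridges. With the facets coherently oriented, the kernel consists of the families $(f_\sigma)$ that agree on interior ridges and vanish on boundary ridges. By normality, any two facets containing a face $\tau$ are joined by a chain of facets in which neighbors share a ridge containing $\tau$. So the conditions say that a monomial with support $\tau$ has the same coefficient in all $f_\sigma$ with $\sigma\supseteq\tau$, and that this coefficient is zero if $\tau\in\partial\Delta$. The kernel is thus $\FF[\Delta,\partial\Delta]$.
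\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Part (i) follows from Theorem \ref{effective}(iii) and Lemma \ref{normal}.

(ii) Let $m=d-r\geq3$, and let $\Gamma$ triangulate $\mathbb S^{m-2}\times[0,1]$. If $m=3$, we may use a torus instead. By \eqref{hochster}, the only nonzero local cohomology module of $\FF[\Gamma]$ below the top one is $H^{m-1}\cong\FF^b$, where $b\in\{1,2\}$.

Choose a vertex $w$ of $\Gamma$ and a simplex $\overline Y$ on new vertices $y_0,\dots,y_r$. Form the iterated one-point suspension
\[
\Delta=\big(\partial\overline Y*(\Gamma\setminus w)\big)\cup\big(\overline Y*\lk_\Gamma w\big).
\]
Its stellar subdivision at $Y$ is $\partial\overline Y*\Gamma$, so $\Delta$ is an orientable normal $(d-1)$-pseudomanifold. Put $R=\FF[\Delta]$, and let $\Theta$ be any l.s.o.p.

The ideal $I_\Delta$ is obtained from $I_\Gamma$ by the substitution $x_w\mapsto y_0\cdots y_r$. This is a flat map of polynomial rings, and the two ideals have the same height. Flat base change for $\Ext$ and local duality give, up to a shift,
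\[
\Ext^1_A(R,A)\cong K^b,\qquad\Ext^j_A(R,A)=0\ \ (j\geq2),
\]
where $K=\FF[y_0,\dots,y_r]/(y_0\cdots y_r)$. In particular, $r(\Delta)=\dim K=r$. Since $Y$ is a face, $\Theta$ spans the linear forms of $\FF[y_0,\dots,y_r]$. Hence $K\cong A/(l_1,\dots,l_{m-1},f)$ for a regular sequence with $\deg l_i=1$ and $\deg f=r+1$.

The minimal free resolution of $R$ over $A$ has the form $0\to G_1\to G_0$. Its dual $G_0^*\to G_1^*$ is a presentation of $K^b$ with entries in $\nn$. After a change of bases, it is therefore the minimal presentation of $K^b$ with some zero columns added. Dualizing back, we see that $R$ is the direct sum of a free module and $b$ copies of
\[
W=A^m/A(l_1,\dots,l_{m-1},f).
\]
The last coordinate defines a surjection $W\to A/\nn^{r+1}$, so $\Sigma_r(\Theta;W)\neq W$. On the other hand, a map $W\to A$ is a syzygy of a regular sequence and has its entries in $\nn$, so $\Sigma_\infty(\Theta;W)=W$. Thus $\Sigma_t(\Theta;R)\neq\Sigma_\infty(\Theta;R)$ for $t\leq r$, and \eqref{pm} fails by Proposition \ref{necessary}.

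(iii) By Theorem \ref{main}, it suffices to check \eqref{poly}. Color each vertex of $\Delta$ by the cardinality of the face it represents. This makes $\FF[\Delta]$ a $\mathbb Z^d$-graded ring. For a subcomplex $\Gamma$, put $c(\Gamma)=\dim_\FF\FF[\Gamma]/\Theta\FF[\Gamma]$.

The component $\FF[\Delta]_{\mathbf a}$ has a basis indexed by the faces whose color set is the support of $\mathbf a$. If $a_i>0$, multiplication by $\theta_i$ is the identity on these bases. Hence $(\FF[\Delta]/(\Theta^{[\kk]}))_{\mathbf a}=0$ if some $a_i>k_i$. Otherwise this component is the direct sum, over the faces $\tau$ with color set $\{i:0<a_i<k_i\}$, of the components of $\FF[\lk_\Delta\tau]/(\Theta)$ in the squarefree degree with support $\{i:a_i=k_i\}$. Summing over $\mathbf a$ gives
\begin{equation}\label{colored}
\dim_\FF\FF[\Delta]/(\Theta^{[\kk]})=\sum_{\tau\in\Delta}c(\lk_\Delta\tau)\prod_{i\text{ a color of }\tau}(k_i-1).
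\end{equation}
The same formula holds for every subcomplex of $\Delta$.

The empty face contributes a constant to \eqref{colored}. Group the other chains $\tau$ by their largest element $\sigma$, and let $j=|\sigma|$. Let $\Delta_{<\sigma}$ and $\Delta_{>\sigma}$ be the complexes of chains strictly below and strictly above $\sigma$. Then $\lk_\Delta\tau=\lk_{\Delta_{<\sigma}}(\tau\setminus\{\sigma\})*\Delta_{>\sigma}$, and $c$ is multiplicative on joins with disjoint color sets. By \eqref{colored} for $\Delta_{<\sigma}$, this group contributes
\[
c(\Delta_{>\sigma})(k_j-1)\dim_\FF\FF[\Delta_{<\sigma}]/(\Theta^{[\kk]})=c(\Delta_{>\sigma})\,j!\,k_1\cdots k_{j-1}(k_j-1).
\]
Here we used that $\Delta_{<\sigma}$ is a $(j-2)$-sphere with $j!$ facets, and hence is Cohen--Macaulay. Each contribution lies in $\mathcal P$, as required.
\end{proof}

\begin{remark}
In the proof of (ii), take $r=1$ and let $\Gamma$ be the seven-vertex torus. This gives the eight-vertex example of the introduction. For it, $(\mathrm D_1)$ fails for every l.s.o.p., while $(\mathrm D_2)$ holds for every h.s.o.p.
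\end{remark}

\begin{remark}
For a homology manifold, an l.s.o.p., and $t\geq1$, the Hilbert functions of the two quotients in \eqref{pm} are the $h''$-vectors of $(\Delta,\partial\Delta)$ and $\Delta$ \cite[Theorem 1.2]{MNY}. So \eqref{pm} extends the symmetry $h''_i(\Delta,\partial\Delta)=h''_{d-i}(\Delta)$. We do not obtain a closed combinatorial formula for these Hilbert functions in the presence of singularities.
\end{remark}

\section*{Appendix. Proof of Theorem \ref{powers}}

If $r=-1$, then $M$ is free over $A_q$ and the claim is clear. Assume $r\geq0$, and put $t=r+1$ and $I=\Theta^{[q]}A$. By Lemma \ref{change} with $P=A$ and $c=0$, we must show that $\Hom_A(M,A/I^{t+1})$ and $M^*$ have the same image in $\Hom_A(M,A/I)$. The last module is supported at $\nn$, so we may localize. From now on $A$ denotes $A_\nn$.

\smallskip
\noindent\textit{Step 1: the obstruction to lifting.}
Let $G$ be the dual of the minimal free resolution of $M$ over $A$, and let
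\[
D=\big(G^1/\partial G^0\to G^2\to\cdots\to G^d\big),
\]
in cohomological degrees $1,\dots,d$. Then $H^j(D)=\Ext^j_A(M,A)$ for $j\geq1$, and the kernel of $G\to D$ is quasi-isomorphic to $M^*$. If $E$ is a finite free resolution of $A/J$, with $E_j$ in cohomological degree $-j$, we obtain a natural exact sequence
\[
M^*/JM^*\longrightarrow\Hom_A(M,A/J)\longrightarrow H^0(D\otimes E).
\]
Let $E$ resolve $A/I^{t+1}$, let $K$ be the Koszul complex resolving $A/I$, and let $\gamma:E\to K$ lift the natural surjection. It is enough to prove that
\begin{equation}\label{goal}
H^0(D\otimes E)\longrightarrow H^0(D\otimes K)\quad\text{is zero for }q\gg0 .
\end{equation}

We construct $E$, $K$, and $\gamma$ over $A_q$ and extend scalars along the flat map $A_q\to A$. Grade $A_q$ by $\deg\theta_i^q=1$, take $E$ minimal, and take $\gamma$ homogeneous. For $j\geq1$, the generators of $E_j$ have degree at least $t+j$, while those of $K_j$ have degree $j$. Hence
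\begin{equation}\label{entries}
\gamma(E_j)\subseteq I^tK_j\subseteq\nn^{tq}K_j\quad\text{for }j\geq1.
\end{equation}

\smallskip
\noindent\textit{Step 2: reducing the support of $D$.}
Let $\fa$ be the annihilator of $\bigoplus_jH^j(D)$. By \eqref{local}, $\dim A/\fa=r$. Let $Z^j\subseteq D^j$ be the module of cocycles. By the Artin--Rees lemma, there is an $s\geq1$ with
\[
\fa^{k+s}D^j\cap Z^j\subseteq\fa^{k+1}Z^j\subseteq\fa^k\,\partial D^{j-1}\quad\text{for all $j$ and all }k\geq0.
\]
The modules $V^j=\fa^{js}D^j+\fa^{(j-1)s}\partial D^{j-1}$ form a subcomplex of $D$. By the displayed inclusion, the cocycles of $V^j$ are $\fa^{(j-1)s}\partial D^{j-1}=\partial V^{j-1}$. So $V$ is exact, and we may replace $D$ by $D/V$ in \eqref{goal}.

Each $D^j$ is now a module over the $r$-dimensional ring $\overline A=A/\fa^{ds}$. We still have $D^j=0$ for $j\leq0$, and $D$ does not depend on $q$.

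\smallskip
\noindent\textit{Step 3: exact Koszul strands.}
Consider the Rees algebra $\mathcal R=\bigoplus_{k\geq0}\nn^k\overline A$ and the finitely generated graded $\mathcal R$-modules $\mathcal D^j=\bigoplus_{k\geq0}\nn^kD^j$. By Serre vanishing, there is an $a\geq0$ such that $H^i_{\mathcal R_+}(\mathcal D^j)_k=0$ for all $i,j$ and all $k>a$. Fix any $q>a$.

The classes of $\theta_1^q,\dots,\theta_d^q$ in degree $q$ generate an ideal of finite colength in the $r$-dimensional ring $\mathrm{gr}_\nn\overline A$. Since $\FF$ is infinite, the $\FF$-span of the $\theta_i^q$ has a basis $\xi_1,\dots,\xi_d$ such that the classes of $\xi_1,\dots,\xi_r$ already generate such an ideal. Nakayama's lemma gives $\nn^k\overline A=(\xi_1,\dots,\xi_r)\nn^{k-q}\overline A$ for $k\gg0$.

Regard $\xi_1,\dots,\xi_r$ as elements of $\mathcal R_q$. Their Koszul complex on $\mathcal D^j$ then has $\mathcal R_+$-torsion homology, so this homology equals the hypercohomology of the complex with support in $\mathcal R_+$. The terms of the complex are sums of modules $\mathcal D^j(-iq)$ with $0\leq i\leq r$, whose local cohomology vanishes in degrees above $a+rq$. The hypercohomology spectral sequence shows that the complex is exact in those degrees. Taking degree $tq=rq+q$, we find that
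\begin{equation}\label{strand}
\bigoplus_{J\subseteq[r]}\nn^{(t-|J|)q}D^j\,e_J\quad\text{is exact for every }j.
\end{equation}
Here $[r]=\{1,\dots,r\}$, and the $e_J$ are the standard Koszul basis elements.

\smallskip
\noindent\textit{Step 4: conclusion.}
View $K$ as the Koszul complex on $\xi_1,\dots,\xi_d$, and set
\[
C=\bigoplus_j\ \bigoplus_{J\subseteq[d]}\nn^{(t-|J\cap[r]|)q}D^j\otimes e_J\ \subseteq\ D\otimes K .
\]
This is a subcomplex, because each $\xi_i$ lies in $\nn^q$. Filter it by the number $j-|J\setminus[r]|$. The differential of $D$ and the Koszul differentials of the $\xi_i$ with $i>r$ raise this number by one. The Koszul differentials of $\xi_1,\dots,\xi_r$ preserve it. The filtration is finite, and its quotients are direct sums of shifts of the complexes \eqref{strand}. Hence $C$ is exact.

Finally, $(D\otimes E)^0=\bigoplus_{j\geq1}D^j\otimes E_j$, and by \eqref{entries} the map $1\otimes\gamma$ sends this module into $C$. Every cocycle of degree zero is therefore sent to a cocycle of $C$, which is a coboundary. This proves \eqref{goal}.\hfill$\square$

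\end{document}
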